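# A short proof that the stable process conditioned to stay in a cone enters from the apex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kyprianou, Rivero and Satitkanitkul proved that the isotropic stable process conditioned to stay in a Lipschitz cone converges in the Skorokhod space as its starting point tends to the apex, and that the extended process is Feller and self-similar. We give an elementary proof, based on two applications of Dynkin's formula and a coupling. It works in every open cone and gives a polynomial rate in total variation. The survival asymptotics and the entrance law, which were inputs to the original proof, come out as corollaries.

## 1. Introduction

Let $d\ge2$ and $0<\alpha<2$. Let $X$ be the coordinate process on the Skorokhod space $\mathbb D=D([0,\infty),\mathbb R^d)$, and let $\mathbb P_x$ be the law of the isotropic $\alpha$-stable process started at $x$. Its generator is
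$$Lf(z)=\mathcal A\ \mathrm{p.v.}\!\int \frac{f(y)-f(z)}{|y-z|^{d+\alpha}}\,dy,\qquad \mathcal A=\mathcal A(d,\alpha)>0 .$$
An *open cone* is a nonempty open set $\Gamma\subset\mathbb R^d\setminus\{0\}$ with $r\Gamma=\Gamma$ for all $r>0$. We assume neither connectedness nor boundary regularity. Put $\Gamma_0=\Gamma\cup\{0\}$ and
$$\kappa=\inf\{t\ge0:X_t\notin\Gamma\},\qquad \tau_r=\inf\{t\ge0:|X_t|\ge r\},\qquad \theta_rX=(X_{\tau_r+t})_{t\ge0}.$$

The conditioned process is defined through the Martin kernel $M$ of Bañuelos and Bogdan ([1, Theorem 3.2], restated in [4, §2]). For every open cone there is a locally bounded function $M\ge0$, not identically zero, which vanishes off $\Gamma$, is homogeneous of some degree $\beta\in[0,\alpha)$, and has the mean value property for every bounded open subset of $\Gamma$. In particular,
$$M(x)=\mathbb E_x M(X_{\tau_r\wedge\kappa}),\qquad x\in\Gamma,\ r>0. \tag{1}$$
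Like every nonzero nonnegative $\alpha$-harmonic function, $M$ is positive and continuous on $\Gamma$. We normalise it so that $M(y)\le|y|^\beta$. For Lipschitz cones, $\beta>0$.

The process conditioned to stay in $\Gamma$ is the Doob transform
$$\frac{d\mathbb Q_x}{d\mathbb P_x}\Big|_{\mathcal F_t}=Z_t:=\frac{M(X_t)}{M(x)}\mathbf 1_{\{t<\kappa\}},\qquad x\in\Gamma. \tag{2}$$
It is denoted $\mathbb P^\triangleleft_x$ in [11]. We write $\mathbb Q_x[\,\cdot\,]$ for expectation, $Q_tf(x)=\mathbb Q_x[f(X_t)]$, and $\|\mu-\mu'\|=\sup_A|\mu(A)-\mu'(A)|$.

**Theorem 1.** *For every open cone $\Gamma$ there is a probability measure $\mathbb Q_0$ on $\mathbb D$ with the following properties.*

*(i) $\mathbb Q_x\to\mathbb Q_0$ weakly on $\mathbb D$ as $\Gamma\ni x\to0$.*

*(ii) $\mathbb Q_0$-almost surely, $X_0=X_{0+}=0$, and $X_t,X_{t-}\in\Gamma$ for all $t>0$.*

*(iii) The family $(\mathbb Q_x)_{x\in\Gamma_0}$ is strong Markov and self-similar: under $\mathbb Q_x$, the process $(cX_{c^{-\alpha}t})_{t\ge0}$ has law $\mathbb Q_{cx}$. It is Feller: $x\mapsto\mathbb Q_x$ is weakly continuous on $\Gamma_0$, and $(t,x)\mapsto Q_tf(x)$ is continuous on $[0,\infty)\times\Gamma_0$ for $f\in C_b(\Gamma_0)$. If $\beta>0$ and $f$ tends to $0$ as $|x|\to\infty$, then so does $Q_tf$.*

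*(iv) There is $\delta=\delta(\Gamma,\alpha)>0$ such that*
$$\|\mathbb Q_x(\theta_rX\in\cdot)-\mathbb Q_0(\theta_rX\in\cdot)\|\le(2|x|/r)^\delta,\qquad x\in\Gamma,\ r>0.$$

For a Lipschitz cone, $\Gamma_0$ is not locally compact at $0$. This is why the Feller property is phrased with bounded continuous functions. The form of it treated in [11, §12] is weak continuity of $x\mapsto\mathbb Q_x$.

### Previous results

For Lipschitz cones, the convergence, the continuous entrance, the self-similarity and the Feller property are the main theorem of Kyprianou, Rivero and Satitkanitkul [11, Theorem 3.3]. It is used in [8] to construct the stable meander in a cone.

The proof in [11] starts from the survival asymptotics and the entrance law of Bogdan, Palmowski and Wang [6], which rest on sharp Dirichlet heat kernel estimates. It then has four stages:

1. Convergence of overshoots, by the boundary Harnack principle and the Markov renewal theorem.
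2. Construction of a second conditioned process, absorbed at the apex, using the Riesz–Bogdan–Żak transform.
3. Duality of the two processes, by Nagasawa's time reversal theorem.
4. Verification of a convergence criterion from [9].

I know of no other published proof. A general entrance theorem for self-similar Markov processes is proved in [12], under hypotheses on the underlying Markov additive process, by fluctuation theory and time reversal. Bogdan, Knosalla, Leżaj and Pilarczyk [4] extended the fixed-time limits of [6] to fat cones, using heat kernel estimates and a fixed point theorem.

### What is new

The proof below uses none of the four stages and none of the limit theorems of [4, 6]. Its only input beyond textbook material is the function $M$, which is needed to state the theorem. The construction of $M$ in [1] uses the boundary Harnack principle, but we make no further use of that principle.

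The key observation is that the bound $M(y)\le|y|^\beta$, with $\beta<\alpha$, allows Dynkin's formula to compare $M$ directly with a mean exit time. This gives a Doeblin condition, an overshoot bound and a time bound all at once.

To my knowledge, the extension to arbitrary open cones is new, both for Theorem 1 and for the fixed-time limits in Corollary 4, as is the rate (iv). The results of [11] on ladder processes, duality and recurrent extensions are separate statements and are not treated here.

Several ideas are borrowed. Comparing exit distributions with mean exit times is a technique of Bogdan, Kulczycki and Kwaśnicki [5, §3], who build on Song and Wu [14]. Lemma 3 is a form of the oscillation reduction in [3, 5]. We prove it from a minorisation and a moment bound, in the spirit of [10]. Building a process from the origin by concatenation along stationary overshoots goes back to Caballero and Chaumont [7].

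## 2. Standard facts

We use Dynkin's formula
$$\mathbb E_xf(X_T)=f(x)+\mathbb E_x\int_0^TLf(X_t)\,dt$$
for stopping times $T$ of finite mean and for $f$ equal to a constant plus a $C_c^\infty$ function. Exit times of bounded sets have finite mean, since they occur no later than the first sufficiently large jump.

**The transform (2) is well defined** (compare [4, Theorem 3.1]). By (1) and the Markov property, $M(X_{t\wedge\tau_r\wedge\kappa})$ is a martingale. It is dominated by $\sup_{u\le t}|X_u|^\beta$, which is integrable because $\beta<\alpha$ [13, §25]. Letting $r\to\infty$ shows that $Z_t=M(X_{t\wedge\kappa})/M(x)$ is a martingale of mean one. So (2) defines a conservative strong Markov family. It is self-similar because $M$ is homogeneous.

**Paths stay inside the cone.** The times $\inf\{t:\operatorname{dist}(X_t,\Gamma^c)<1/n\}$ increase to a limit $\kappa'\le\kappa$. By quasi-left-continuity, $X_{\kappa'}\notin\Gamma$ when $\kappa'<\infty$, so $\kappa'=\kappa$ $\mathbb P_x$-a.s. Hence
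$$\inf_{u\le t}\operatorname{dist}(X_u,\Gamma^c)>0\qquad\mathbb P_x\text{-a.s. on }\{t<\kappa\}. \tag{3}$$
Under $\mathbb Q_x$, therefore, the path and its left limits lie in $\Gamma$ at all times.

**Exit laws.** By optional stopping in (2),
$$H_r(x,dy):=\mathbb Q_x(X_{\tau_r}\in dy,\ \tau_r<\infty)=\frac{M(y)}{M(x)}\,\mathbb P_x(X_{\tau_r\wedge\kappa}\in dy). \tag{4}$$
By (1), this is a probability measure on $\Gamma\cap\{|y|\ge r\}$. It is the point mass at $x$ if $|x|\ge r$. The strong Markov property and scaling give
$$H_rH_R=H_R\quad(r\le R),\qquad H_r(rx,rA)=H_1(x,A). \tag{5}$$

## 3. The exit law forgets the starting point

Fix $\gamma\in(0,\alpha-\beta)$. Fix also a smooth $\psi:\mathbb R^d\to[0,1]$ with $\psi(y)=0$ for $|y|\le\frac12$ and $\psi(y)=1$ for $|y|\ge1$. Put
$$\sigma=\tau_1\wedge\kappa,\qquad s(x)=\mathbb E_x\sigma .$$

**Lemma 2.** *There are constants $a,K\in(0,\infty)$ and a measure $\pi$ of mass $a$ such that, for $x\in\Gamma$:*

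*(a) $\mathbb Q_x[\tau_r]\le r^\alpha/a$ for all $r>0$;*

*(b) if $|x|\le\frac12$, then $H_1(x,\cdot)\ge\pi/K$ and $\int|y|^\gamma H_1(x,dy)\le K/a$.*

*Proof.* **Lower bound.** Let $|x|<1$, and let $f\ge0$ be smooth with compact support in $\{|y|>1\}$. If $|z|<1<|y|$, then $|y-z|\le2|y|$. So, with $c=2^{-d-\alpha}\mathcal A$,
$$Lf(z)\ge c\int f(y)|y|^{-d-\alpha}dy\qquad\text{for }|z|<1 .$$
Dynkin's formula at $\sigma$ now shows that $\mathbb P_x(X_\sigma\in dy)\ge c\,s(x)|y|^{-d-\alpha}dy$ on $\{|y|>1\}$. Define
$$\pi(dy)=c\,M(y)|y|^{-d-\alpha}\mathbf 1_{\{|y|>1\}}\,dy,$$
and let $a\in(0,\infty)$ be its mass. By (4),
$$M(x)H_1(x,\cdot)\ge s(x)\,\pi,\qquad\text{and so}\qquad M(x)\ge a\,s(x). \tag{6}$$

**Upper bound.** Let $|x|\le\frac12$ and $\varphi(y)=|y|^{\beta+\gamma}\psi(y)$. The function $\varphi$ is smooth and $\beta+\gamma<\alpha$, so $K:=\sup_{|z|<1}|L\varphi(z)|$ is finite.

For $n\ge4$, the function $\varphi_n=(1-\psi(\cdot/n))\varphi$ lies in $C_c^\infty$. It is at most $\varphi$, with equality on $\{|y|\le2\}$. Hence $L\varphi_n\le L\varphi\le K$ in the unit ball. Since $\varphi_n(x)=0$, Dynkin's formula and Fatou's lemma give $\mathbb E_x\varphi(X_\sigma)\le Ks(x)$. The measure $H_1(x,\cdot)$ is carried by $\{|y|\ge1\}$, where $M(y)|y|^\gamma\le\varphi(y)$. So (4) gives
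$$M(x)\le M(x)\int|y|^\gamma H_1(x,dy)\le\mathbb E_x\varphi(X_\sigma)\le K\,s(x). \tag{7}$$

Together, (6) and (7) give (b). For (a), scale to $r=1$. If $|x|\ge1$, then $\tau_1=0$. Otherwise, by (2), (6) and the bound $M\le1$ in the unit ball,
$$\mathbb Q_x[\tau_1]=\frac1{M(x)}\,\mathbb E_x\int_0^\sigma M(X_t)\,dt\le\frac{s(x)}{M(x)}\le\frac1a.\qquad\square$$

**Lemma 3.** *There is $\delta>0$ such that, for all $x,x'\in\Gamma$ and $r>0$,*
$$\|H_r(x,\cdot)-H_r(x',\cdot)\|\le\big(2\max(|x|,|x'|)/r\big)^\delta .$$

*Proof.* By scaling, take $r=1$. Let $\eta=a/K\in(0,1]$. Choose $\delta\in(0,\gamma)$ so small that
$$(2^{1+\gamma}/\eta)^{\delta/\gamma}\,(1-\eta)^{1-\delta/\gamma}\le1. \tag{8}$$
This is possible because the left side tends to $1-\eta$ as $\delta\to0$.

Put $\rho=\max(|x|,|x'|)$. We prove the bound for all pairs with $\rho\ge2^{-n}$, by induction on $n$. For $n=1$ it is trivial.

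Suppose that $2^{-n-1}\le\rho<2^{-n}$. By Lemma 2(b) and scaling, $H_{2\rho}(x,\cdot)$ and $H_{2\rho}(x',\cdot)$ dominate a common measure of mass $\eta$. So there are random points $U,U'$ with these laws such that $\mathbf P(U\ne U')\le1-\eta$.

Let $V=\max(|U|,|U'|)/\rho$. Then $V\ge2$, and $\mathbf EV^\gamma\le2^{1+\gamma}/\eta$ by Lemma 2(b). Since $\rho V\ge2^{-n}$, the induction hypothesis applies to the pair $U,U'$. By (5), Hölder's inequality and (8),
$$\begin{aligned}\|H_1(x,\cdot)-H_1(x',\cdot)\|&\le\mathbf E\|H_1(U,\cdot)-H_1(U',\cdot)\|\le\mathbf E\big[(2\rho V)^\delta;\,U\ne U'\big]\\&\le(2\rho)^\delta\,(\mathbf EV^\gamma)^{\delta/\gamma}\,(1-\eta)^{1-\delta/\gamma}\le(2\rho)^\delta.\qquad\square\end{aligned}$$

By Lemma 3, $H_r(x,\cdot)$ is Cauchy in total variation as $x\to0$. Its limit $\mu_r$ is a probability measure on $\Gamma\cap\{|y|\ge r\}$. Lemma 3 and (5) give
$$\|H_r(x,\cdot)-\mu_r\|\le(2|x|/r)^\delta,\qquad\mu_rH_R=\mu_R\quad(r\le R),\qquad\mu_r(rA)=\mu_1(A). \tag{9}$$

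## 4. Proof of Theorem 1

Write $\mathbb Q_\mu=\int\mu(dy)\,\mathbb Q_y$ and $r_k=2^{-k}$.

### Step 1. Construction of $\mathbb Q_0$, and parts (ii) and (iv)

By (9) and the strong Markov property, $\theta_R$ maps $\mathbb Q_{\mu_r}$ to $\mathbb Q_{\mu_R}$ whenever $r\le R$. Kolmogorov's extension theorem therefore gives random paths $W^0,W^1,\dots$ on one probability space with
$$W^k\sim\mathbb Q_{\mu_{r_k}},\qquad W^k=\theta_{r_k}W^{k+1}.$$
Thus $W^{k+1}$ is $W^k$ preceded by a possibly empty piece of path lying in $\{|y|<r_k\}$. The duration $\ell_k$ of this piece has mean at most $r_k^\alpha/a$, by Lemma 2(a). So $T_k=\sum_{j\ge k}\ell_j$ satisfies $\mathbf ET_k=O(r_k^\alpha)$, and $T_k\downarrow0$ almost surely.

Each $T_k$ is almost surely positive. Indeed, if $T_k=0$, then $|W^j_0|=|W^k_0|\ge r_k$ for all $j\ge k$. Hence
$$\mathbf P(T_k=0)\le\mu_{r_j}(|y|\ge r_k)=\mu_1(|y|\ge2^{j-k})\to0\qquad(j\to\infty).$$

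Define
$$Y_0=0,\qquad Y_{T_k+t}=W^k_t\quad(t\ge0,\ k\ge0).$$
These definitions are consistent and cover all times. By Section 2, $Y$ is càdlàg on $(0,\infty)$, with values and left limits in $\Gamma$. Also $|Y_t|<r_k$ for $t<T_k$. So $Y$ is right-continuous at $0$, and $\theta_{r_k}Y=W^k$.

Let $\mathbb Q_0$ be the law of $Y$. Then (ii) holds. Given $r>0$, choose $k$ with $r_k\le r$. Then $\theta_rY=\theta_rW^k$ has law $\mathbb Q_{\mu_r}$. Under $\mathbb Q_x$, the path $\theta_rX$ has law $\mathbb Q_{H_r(x,\cdot)}$. So (iv) follows from (9).

### Step 2. Part (i)

Let $\Gamma\ni x_n\to0$. Choose $k_n\to\infty$ so slowly that $\rho_n=r_{k_n}$ satisfies $|x_n|/\rho_n\to0$. By (iv) and maximal coupling, after enlarging the probability space there are paths $X^n\sim\mathbb Q_{x_n}$ such that the events
$$G_n=\{\theta_{\rho_n}X^n=\theta_{\rho_n}Y\}$$
have probability tending to one. Let $S_n=\tau_{\rho_n}(X^n)$. For large $n$ we have $|x_n|<\rho_n$, and so $S_n>0$.

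Let $\lambda_n$ be the increasing homeomorphism of $[0,\infty)$ that maps $[0,T_{k_n}]$ linearly onto $[0,S_n]$ and has slope one afterwards. Before time $T_{k_n}$, both $X^n\circ\lambda_n$ and $Y$ lie in the ball of radius $\rho_n$. On $G_n$ they agree from that time on. Therefore, on $G_n$,
$$\sup_{t\ge0}|X^n_{\lambda_n(t)}-Y_t|\le2\rho_n,\qquad\sup_{t\ge0}|\lambda_n(t)-t|\le S_n+T_{k_n}.$$
By Lemma 2(a), $\mathbf E(S_n+T_{k_n})=O(\rho_n^\alpha)$. Hence $X^n\to Y$ in probability in the Skorokhod topology, which proves (i).

### Step 3. Part (iii)

**Self-similarity.** The scaling maps are continuous on $\mathbb D$. So self-similarity passes from $x\in\Gamma$ to $x=0$ by (i).

**Continuity of $x\mapsto\mathbb Q_x$.** At $0$ this is (i). Let $x_n\to x\in\Gamma$. Under $\mathbb P_0$, let $Z_t^x$ denote the density (2) evaluated on the path $x+X$. By (3) and the continuity of $M$ on $\Gamma$, we have $\liminf_nZ^{x_n}_t\ge Z^x_t$ almost surely. All these variables have mean one, so
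$$\mathbb E_0|Z_t^{x_n}-Z_t^x|=2\,\mathbb E_0(Z^x_t-Z^{x_n}_t)^+\to0 .$$
Consequently $\mathbb Q_{x_n}[F]=\mathbb E_0[F(x_n+X)Z_t^{x_n}]\to\mathbb Q_x[F]$ for every bounded continuous $F$ that depends only on the path up to time $t$. As $t$ varies, such functionals determine weak convergence on $\mathbb D$ (see [2, §16]).

**Continuity of the semigroup.** For $x\in\Gamma$, the process has no fixed jump times, by (2). Under $\mathbb Q_0$, the probability of a jump at time $t>0$ does not depend on $t$, by self-similarity. For any càdlàg process this probability vanishes for all but countably many $t$, so it vanishes for all $t$.

The map $(\omega,t)\mapsto\omega_t$ is continuous at every $(\omega,t)$ such that $\omega$ does not jump at $t$. Hence the finite-dimensional distributions, which are carried by powers of $\Gamma_0$, depend continuously on the starting point and the times jointly. In particular, $Q_tf(x)$ is jointly continuous for $f\in C_b(\Gamma_0)$.

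**Markov property.** Let $G=\prod_{i=1}^mg_i(X_{t_i})$, with $t_i\le t$ and $g_i\in C_b(\Gamma_0)$, and let $f\in C_b(\Gamma_0)$. Since $Q_uf\in C_b(\Gamma_0)$, we may let $x\to0$ in
$$\mathbb Q_x[G\,f(X_{t+u})]=\mathbb Q_x[G\,Q_uf(X_t)].$$
This gives the Markov property under $\mathbb Q_0$. The strong Markov property follows by the usual approximation of a stopping time from above by discrete ones. That argument needs only right-continuous paths and $Q_uC_b(\Gamma_0)\subset C_b(\Gamma_0)$.

**Decay at infinity.** It suffices to show that $\mathbb Q_x(|X_t|\le R)\le C(R/|x|)^\beta$ for all $t\ge0$ and $|x|\ge2R$. By scaling, take $|x|=\frac12$ and $R\le\frac14$. Let $\sigma'\le\sigma$ be the exit time from $\Gamma\cap B(x,\frac14)$. On the event $\{|X_t|\le R,\ t<\kappa\}$ we have $|X_{\sigma'}-x|\ge\frac14$. Dynkin's formula for $\psi(4(\cdot-x))$ at $\sigma'$ bounds the $\mathbb P_x$-probability of this event by $4^\alpha\|L\psi\|_\infty\,s(x)$. By (2) and (6),
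$$\mathbb Q_x(|X_t|\le R)\le4^\alpha\|L\psi\|_\infty\,R^\beta/a .$$

This completes the proof of Theorem 1. $\square$

## 5. The entrance law and the conditioning

In [11], the results of [6] are used to interpret $\mathbb Q_x$ as a conditioned law and to describe the marginals of $\mathbb Q_0$. We now deduce both descriptions from Theorem 1, in every open cone.

Let $p^\Gamma_t(x,y)$ be the transition density of the process killed at $\kappa$. We use only facts valid in all open sets: it is continuous on $\Gamma\times\Gamma$, it is bounded by a constant times $t^{-d/\alpha}$, and it satisfies the Chapman–Kolmogorov equations.

**Corollary 4.** *Let $\Gamma$ be any open cone. Then $C_*:=\mathbb Q_0[1/M(X_1)]$ lies in $(0,\infty)$, and the following hold.*

*(a) $\mathbb P_x(\kappa>t)\sim C_*M(x)t^{-\beta/\alpha}$ as $\Gamma\ni t^{-1/\alpha}x\to0$.*

*(b) For $t>0$ and $y\in\Gamma$, the limit $n_t(y)=\lim_{\Gamma\ni x\to0}p_t^\Gamma(x,y)/\mathbb P_x(\kappa>1)$ exists, and*
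$$\mathbb Q_0(X_t\in dy)=C_*M(y)\,n_t(y)\,dy .$$

*(c) For $x\in\Gamma$, the law $\mathbb P_x(t^{-1/\alpha}X_t\in dy\mid\kappa>t)$ converges to $n_1(y)\,dy$ in total variation as $t\to\infty$.*

*(d) For $x\in\Gamma$ and $A\in\mathcal F_t$, we have $\mathbb P_x(A\mid\kappa>t+u)\to\mathbb Q_x(A)$ as $u\to\infty$.*

*Proof.* Fix $t>0$. For $x\in\Gamma_0$, define a measure on $\Gamma$ by
$$m_{x,t}(dy)=\mathbb Q_x(X_t\in dy)/M(y).$$
For $x\in\Gamma$ it has density $p^\Gamma_t(x,y)/M(x)$. If $f\in C_c(\Gamma)$, then $f/M$ extends by zero to an element of $C_b(\Gamma_0)$. So Theorem 1 shows that $m_{x,t}\to m_{0,t}$ vaguely on $\Gamma$ as $x\to0$. We upgrade this to weak convergence.

Let $x\in\Gamma$ with $|x|\le\frac12$. Below, $C_t$ denotes constants that do not depend on $x$, $y$ or $R$. If $\sigma<\kappa$, then $\varphi(X_\sigma)\ge1$. Hence $t\wedge\kappa\le\sigma+t\varphi(X_\sigma)$, and (6) and (7) give
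$$t\,\mathbb P_x(\kappa>t)\le\mathbb E_x[t\wedge\kappa]\le(1+Kt)M(x)/a. \tag{10}$$
By Chapman–Kolmogorov and (10),
$$p_t^\Gamma(x,y)\le\mathbb P_x(\kappa>t/2)\,\sup p^\Gamma_{t/2}\le C_tM(x). \tag{11}$$
For $R\ge1$, Dynkin's formula for $\psi(\cdot/R)$ at $t\wedge\kappa$ gives
$$\mathbb P_x(|X_t|\ge R,\ t<\kappa)\le R^{-\alpha}\|L\psi\|_\infty\,\mathbb E_x[t\wedge\kappa]\le C_tR^{-\alpha}M(x). \tag{12}$$

Thus the measures $m_{x,t}$ have uniformly bounded masses and densities, and uniformly small tails. The set $\Gamma\cap B(0,R)$ can be approximated in Lebesgue measure by compact subsets, so the measures are tight on $\Gamma$. It follows that $m_{0,t}$ is finite and that
$$\int f\,dm_{x,t}\to\int f\,dm_{0,t}\qquad\text{as }x\to0,\quad f\in C_b(\Gamma). \tag{13}$$

(a) Taking $f=1$ and $t=1$ in (13) gives $\mathbb P_x(\kappa>1)/M(x)\to C_*\in(0,\infty)$. Scaling gives (a).

(b) Apply (13) at time $t/2$ with $f=p^\Gamma_{t/2}(\cdot,y)$. This shows that $p_t^\Gamma(x,y)/M(x)$ converges for every $y\in\Gamma$. By (11) and bounded convergence, the limit is a density of $m_{0,t}$. Together with (a), this gives (b), and also $\int n_1=1$.

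(c) By scaling, the conditional law has density $p_1^\Gamma(z,y)/\mathbb P_z(\kappa>1)$, where $z=t^{-1/\alpha}x\to0$. Apply (b) and Scheffé's lemma.

(d) By the Markov property, the conditional law on $\mathcal F_t$ has density
$$\mathbf 1_{\{t<\kappa\}}\,\mathbb P_{X_t}(\kappa>u)\big/\mathbb P_x(\kappa>t+u)$$
with respect to $\mathbb P_x$. By (a), this tends pointwise to $Z_t$, which has mean one. Scheffé's lemma gives (d). $\square$

By (b) and the Markov property, for a Lipschitz cone $\mathbb Q_0$ has exactly the finite-dimensional distributions prescribed for $\mathbb P^\triangleleft_0$ in [11, §3].
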